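\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\real}{{\rm Re}\,}
\newcommand{\imag}{{\rm Im}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Extremal discs and Segre varieties in $\C^N$]{Extremal discs and Segre varieties\\ for hypersurfaces of finite type in $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V15, 32V40, 32T25, 32F45}

\begin{abstract}
We prove that the Segre varieties of a pseudoconvex real-analytic hypersurface of finite type in $\C^N$, $N\geq2$, are totally geodesic for the Kobayashi metric if and only if the hypersurface is strictly pseudoconvex and locally spherical. Near a nonumbilic point we find the exact order to which they fail to be totally geodesic. For $N\geq 3$, any sequence of totally geodesic complex hypersurfaces shrinking to a smooth strictly pseudoconvex point forces that point to be umbilic.
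\end{abstract}

\maketitle

\section{Introduction}

A domain with real-analytic boundary has biholomorphic invariants of two different origins. Some come from the CR geometry of the boundary, such as the Chern--Moser normal form, the chains and the Segre varieties. Others come from function theory in the interior, such as the Kobayashi pseudometric
\[
k_\Omega(x,u)=\inf\{\alpha>0\colon \alpha f'(0)=u \text{ for a holomorphic } f\colon\Delta\to\Omega \text{ with } f(0)=x\}.
\]
Here $\Delta$ is the unit disc, and $f$ is called \emph{extremal} for $(x,u)$ if it realizes the infimum. For the unit ball $\B$ all these objects are linear, and one may ask whether their agreement characterizes the ball.

Faran \cite{Fa} proved that a strictly pseudoconvex hypersurface is locally spherical if its Segre varieties cut out the chains. Bertrand, Della Sala and Lamel \cite{BDL1} proved that a hypersurface in $\C^2$ whose Segre varieties are extremal discs is umbilic at its strictly pseudoconvex points. They later compared chains with stationary discs, again for strictly pseudoconvex hypersurfaces in $\C^2$ \cite{BDL2}. As far as we know, \cite{BDL1} is the best available result relating Segre varieties to the Kobayashi metric. It does not treat higher dimensions, and it gives no conclusion at Levi degenerate points. We remove both restrictions.

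Call a complex submanifold $D\subset\Omega$, not necessarily connected, \emph{totally geodesic} if $k_D=k_\Omega$ on $TD$. Holomorphic retracts are totally geodesic, and an embedded disc is totally geodesic when it is extremal at each of its points. If $M=\{\varrho=0\}$ is a real hypersurface and $U$ is a neighbourhood of $p\in M$, we put $U_+=U\cap\{\varrho<0\}$ and $U_-=U\cap\{\varrho>0\}$. If $M$ is real-analytic, $S_q\subset U$ denotes the Segre variety of $q$, and
\[
D_q=S_q\cap U_+ .
\]

\begin{theorem}\label{thm:main}
Let $M\subset\C^N$, $N\geq2$, be a real-analytic hypersurface containing no complex curve, and let $p\in M$ be a limit of points at which $\{\varrho<0\}$ is strictly pseudoconvex. The following are equivalent.
\begin{enumerate}
\item[(i)] There are neighbourhoods $V\subset U$ of $p$ such that $D_q$ is defined and totally geodesic in $U_+$ for every $q\in V_-$.
\item[(ii)] $M$ is strictly pseudoconvex at $p$ and spherical near $p$.
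\end{enumerate}
\end{theorem}

The condition on $p$ is automatic when $\{\varrho<0\}$ is pseudoconvex, because a hypersurface whose Levi form degenerates on an open set contains complex curves. For bounded domains no pseudoconvexity assumption is needed.

\begin{corollary}\label{cor:global}
Let $\Omega\subset\C^N$, $N\geq2$, be a bounded domain with connected real-analytic boundary. The following are equivalent.
\begin{enumerate}
\item[(i)] Each $p\in b\Omega$ has neighbourhoods $V\subset U$ such that $S_q\cap\Omega$ is defined and totally geodesic in $\Omega$ for every $q\in V\setminus\overline\Omega$.
\item[(ii)] $\Omega$ is strictly pseudoconvex and its universal covering is $\B$.
\end{enumerate}
In particular, a simply connected $\Omega$ satisfying {\rm(i)} is biholomorphic to $\B$.
\end{corollary}

At strictly pseudoconvex points much less than (i) is needed. Let $\delta$ be the distance to $M$, and measure the failure of $D_q$ to be totally geodesic by
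\[
e(q)=\sup\left\{\frac{k_{D_q}(x,u)}{k_{U_+}(x,u)}-1\colon x\in D_q,\ \delta(x)\geq\frac{\delta(q)}2,\ 0\neq u\in T_xD_q\right\}\geq 0 .
\]
Throughout the paper, $\kappa=4$ if $N=2$ and $\kappa=2$ if $N\geq3$.

\begin{theorem}\label{thm:rate}
Let $M$ be real-analytic, let $\{\varrho<0\}$ be strictly pseudoconvex at $p\in M$, and let $U$ be a sufficiently small neighbourhood of $p$. As $q\to p$ in $U_-$, we have $e(q)=o(\delta(q)^\kappa)$ if $p$ is umbilic, and
\[
0<\liminf\frac{e(q)}{\delta(q)^{\kappa}}\leq\limsup\frac{e(q)}{\delta(q)^{\kappa}}<\infty
\]
if it is not.
\end{theorem}

Thus a single sequence $q_j\to p$ with $e(q_j)=o(\delta(q_j)^\kappa)$ makes $p$ umbilic, and $o$ cannot be replaced by $O$. The proof also gives the explicit formula \eqref{eq:explicit}. For $N\geq3$ even the Segre varieties, and with them real-analyticity, can be dispensed with.

\begin{theorem}\label{thm:smooth}
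Let $\Omega\subset\C^N$, $N\geq3$, be a domain which is smooth and strictly pseudoconvex near $p\in b\Omega$. If every neighbourhood of $p$ contains a nonempty, totally geodesic, closed complex submanifold of $\Omega$ of codimension one, then $p$ is umbilic.
\end{theorem}

This is false for $N=2$, where small extremal discs are always such submanifolds \cite{Hu}.

Three comments on the hypotheses are justified in Section~\ref{sec:examples}. First, the arXiv version of \cite{BDL1} proposes $\{|z|^2+|w|^4<1\}$ as an example showing that strict pseudoconvexity cannot be omitted. This would contradict Theorem~\ref{thm:main}, but a direct computation shows that this domain has Segre varieties which are not extremal. Second, the assumption on complex curves cannot be dropped in any dimension. Third, for $N\geq3$ it is not enough that each $D_q$ be a union of extremal discs, even if in addition every small extremal disc lies in a Segre variety.

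The idea of rescaling the sections $\{w=t^2\}$ of the normal form and isolating one Fourier coefficient comes from \cite{BDL1}. We replace the moment conditions used there by a second-order estimate for the extremal problem, based on Lempert's duality argument \cite{Le}. Degenerate points are excluded by combining Shafikov's continuation theorem \cite{Sh} with the Schwarz lemma along a branch locus.

\section{Preliminaries}

We write $n=N-1$, $z\cdot\zeta=\sum z_k\zeta_k$ and $\langle z,\zeta\rangle=z\cdot\bar\zeta$. Smooth means $\mathcal C^\infty$. The symbol $\int$ denotes the mean value over $b\Delta$, and $\|\cdot\|$ is the corresponding $L^2$ norm.

\subsection{The Chern--Moser normal form}\label{sec:cm}
Let $M$ be smooth and strictly pseudoconvex at $p$. Give $z\in\C^n$ weight $1$ and $w\in\C$ weight $2$. By \cite{CM}, there are holomorphic coordinates centred at $p$ in which the pseudoconvex side is $\{\varrho_p<0\}$, where
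\begin{equation}\label{eq:nf}
\varrho_p=|z|^2-\real w+P(z,\bar z)+E(z,\bar z,\imag w).
\end{equation}
The Taylor series of $E$ has only terms of weight greater than $\kappa+2$. For $N=2$ we have $P=Az^2\bar z^4+\bar Az^4\bar z^2$, and for $N\geq3$ the polynomial $P$ is real, harmonic and of type $(2,2)$. The point $p$ is \emph{umbilic} if $P=0$. A real-analytic $M$ is spherical, that is, locally biholomorphic to $b\B$, on any open set of umbilic points.

Normalizing up to weight $\kappa+2$ requires only linear algebra on Taylor coefficients. So for $p'\in M$ near $p$ we can obtain \eqref{eq:nf}, with data $\varrho_{p'},P_{p'},E_{p'}$, by a polynomial map $H_{p'}$ which is biholomorphic on a fixed neighbourhood $W$ of $p$. All of these depend smoothly on $p'$, and real-analytically if $M$ is real-analytic. The map $(p',s)\mapsto H_{p'}^{-1}(0,s)$ is a local diffeomorphism $(M\times\R,(p,0))\to(\C^N,p)$.

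Call $(a,v)\in\C^n\times\C^n$ \emph{admissible} if $\langle a,v\rangle=0$, $|a|^2+|v|^2=1$ and $v\neq0$. The maps $\lambda\mapsto a+\lambda v$ then parametrize the linear discs of the unit ball of $\C^n$. Put
\begin{equation}\label{eq:Q}
Q(z)=z\cdot \partial_zP(z,\bar z)-P(z,\bar z),\qquad
\mu(a,v)=\begin{cases}A\bar v^2,&N=2,\\ P(a,\bar v),&N\geq3.\end{cases}
\end{equation}

\begin{lemma}\label{lem:mu}
If $(a,v)$ is admissible, then on $b\Delta$ the function $Q(a+\lambda v)$ is the sum of $\mu(a,v)\lambda^{-2}$ and a linear combination of powers $\lambda^k$, $k\geq-1$. If $p$ is not umbilic, then $\mu(a,v)\neq0$ for some admissible pair with $|a|\leq1/2$.
\end{lemma}

\begin{proof}
For $N=2$ we have $a=0$, $|v|=1$ and $Q(\lambda v)=A\bar v^2\lambda^{-2}+3\bar Av^2\lambda^2$. For $N\geq3$ we have $Q=P$, and the first claim follows by expanding $P(a+\lambda v,\bar a+\lambda^{-1}\bar v)$. If $\mu$ vanishes on the stated pairs, then by homogeneity $P(z,\zeta)$ vanishes on the irreducible quadric $z\cdot\zeta=0$. Hence $|z|^2$ divides the harmonic polynomial $P$, and so $P=0$.
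\end{proof}

\subsection{Segre varieties}
Let $M=\{\varrho(Z,\bar Z)=0\}$ be real-analytic. We say that the Segre varieties are defined for $V\subset U$ if $\varrho(Z,\bar q)$ is holomorphic in $(Z,\bar q)$ for $Z\in U$, $q\in V$, and $\partial_Z\varrho\neq0$ on its zero set. We then put $S_q=\{Z\in U\colon\varrho(Z,\bar q)=0\}$. Near a point of $M$, and for $q$ near that point, $S_q$ does not depend on the defining function or on the coordinates.

A real-analytic hypersurface without complex curves is essentially finite and minimal; see \cite{BER}. The following two theorems therefore apply to it.
\begin{itemize}
\item (Shafikov \cite{Sh}.) A germ of a holomorphic map sending a connected, essentially finite, real-analytic hypersurface $M\subset\C^N$ into $b\B\subset\C^N$ continues holomorphically along every path in $M$, and the continuation sends $M$ into $b\B$.
\item (Tr\'epreau \cite{Tr}.) If $M$ is minimal at $p$ and $\omega$ is a neighbourhood of $p$ in $M$, there is a one-sided neighbourhood of $p$ to which all CR functions on $\omega$ extend holomorphically.
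\end{itemize}

\subsection{Stationary discs}
Let $G=\{\phi<0\}\subset\C^m$ be bounded, smooth and strongly convex. We use the following results of Lempert \cite{Le}; see also \cite{KW}. For $m=1$ they follow from the Riemann mapping theorem and the Kellogg--Warschawski theorem.
\begin{itemize}
\item[(L1)] For $x\in G$ and $u\neq0$ there is a unique extremal disc $f_{x,u}$. It is proper, and it is an isometry for the Kobayashi metric and distance. The map $u\mapsto f_{x,u}(k_G(x,u))$, $0\mapsto x$, is a homeomorphism from $\{k_G(x,\cdot)<1\}$ onto $G$.
\item[(L2)] An extremal disc $g$ is smooth on $\overline\Delta$ and \emph{stationary}: there is $c>0$ on $b\Delta$ such that $\tilde g=\lambda c\,\partial\phi(g)$ extends holomorphically to $\Delta$ and $\tilde g\cdot g'\equiv1$. The $\mathcal C^{1/2}$ norms of $g$ and $c$ are uniformly bounded while $\phi$ stays close to $|y|^2-1$ in $\mathcal C^\infty$ and $g(0)$ stays in a compact subset of the unit ball.
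\end{itemize}

\begin{lemma}\label{lem:conv}
Let $\phi_j\to|y|^2-1$ smoothly on $\{|y|\leq2\}\subset\C^n$, and let $G_j=\{\phi_j<0\}$. Let $(a_j,v_j)$ tend to an admissible pair $(a,v)$. Let $g_j$ be the extremal disc of $G_j$ for $(a_j,v_j)$, with weight $c_j$ as in {\rm(L2)}. Then $k_{G_j}(a_j,v_j)\to1$, and uniformly $g_j\to a+\lambda v$ and $c_j\to|v|^{-2}$.
\end{lemma}

\begin{proof}
The first claim holds because $G_j$ lies between two balls whose radii tend to $1$. By (L2), any subsequence of $(g_j,c_j)$ has a uniform limit point $(g,c)$. The disc $g$ is extremal for $(a,v)$ in the ball, so $g=a+\lambda v$. The identity $\tilde g_j\cdot g_j'=1$ gives $\lambda c\,\bar g\cdot v=1$ on $b\Delta$, that is, $c|v|^2=1$.
\end{proof}

\subsection{Perturbations of the ball}
We use coordinates $(y,\eta)\in\C^n\times\C$ and put $\Pi=\{|y|<2,\ |\eta|<1/2\}$. Let $\eps_j>0$ tend to $0$. A sequence of open sets $\Omega_j\subset\C^N$ is a \emph{perturbation of the ball} of size $\eps_j$ if
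\begin{itemize}
\item[(a)] $\Omega_j\subset\{|y|^2+|\eta|^2<1+o(1)\}$;
\item[(b)] $\Omega_j\cap\Pi=\{r_j<0\}\cap\Pi$, where $r_j=|y|^2+|\eta|^2-1+\eps_jR_j$ and the $R_j$ converge in $\mathcal C^\infty(\overline\Pi)$ to a function $R$.
\end{itemize}
Its \emph{profile} is $Q(y)=\partial_\eta R(y,0)$. We write $\phi_j(y)=r_j(y,0)$ and $G_j=\{\phi_j<0\}$.

\begin{lemma}\label{lem:taylor}
There are positive numbers $\theta_j\to0$ such that, for large $j$,
\begin{align}
\bigl|r_j-\phi_j(y)-|\eta|^2-2\eps_j\real(\eta Q(y))\bigr|&\leq\theta_j(|\eta|^2+\eps_j^2)\quad\text{on }\Pi,\label{eq:taylor}\\
\phi_j(y)+|\eta|^2+2\eps_j\real(\eta Q(y))&\leq\theta_j(|\eta|^2+\eps_j^2)\quad\text{on }\Omega_j.\label{eq:ineq}
\end{align}
\end{lemma}

\begin{proof}
By Taylor's formula in $\eta$, the left side of \eqref{eq:taylor} is $O(\eps_j|\eta|^2)+o(\eps_j)|\eta|$. This gives \eqref{eq:taylor}, and hence \eqref{eq:ineq} on $\Omega_j\cap\Pi$. On $\Omega_j\setminus\Pi$ we have $|\eta|\geq1/2$, while the left side of \eqref{eq:ineq} is at most $o(1)$ by (a).
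\end{proof}

Return to the setting of Section~\ref{sec:cm}. Given $p_j\to p$ in $M$ and positive $t_j\to0$, let $\Phi_j$ be $H_{p_j}$ followed by
\[
(z,w)\mapsto(y,\eta)=\left(\frac{2t_jz}{w+t_j^2},\ \frac{w-t_j^2}{w+t_j^2}\right).
\]

\begin{lemma}\label{lem:scale}
Let $W$ be small enough, and let $\Omega'\subset W_+$ be an open set which coincides with $W_+$ near $p$. Then $\Phi_j$ is biholomorphic on $\Omega'$, and $\Omega_j=\Phi_j(\Omega')$ is a perturbation of the ball of size $\eps_j=t_j^\kappa$ with the profile $Q$ of \eqref{eq:Q}. This remains true if $\Phi_j$ is followed by unitary maps tending to the identity, or by maps $(y,\eta-\beta_j(y))$ with $\beta_j$ holomorphic and uniformly $o(\eps_j)$ on $\{|y|<3\}$.
\end{lemma}

\begin{proof}
Write $t=t_j$. We have $P_{p'}+E_{p'}=O(|z|^4+|w|^2)$ uniformly in $p'$. So for small $W$ the points of $W_+$ satisfy
\begin{equation}\label{eq:rough}
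|z|^2\leq2|w|,\qquad \real w\geq|z|^2-C|w|^2\geq-|w|/2 .
\end{equation}
Thus $|w+t^2|^2\geq(|w|^2+t^4)/2$, so $\Phi_j$ is biholomorphic on $W_+$. Moreover
\[
|y|^2+|\eta|^2-1=\frac{4t^2(|z|^2-\real w)}{|w+t^2|^2}\leq8Ct^2,
\]
which is (a). On a compact subset of $\{\eta\neq1\}$ and for large $j$, the set $\Omega_j$ is defined by
\[
r_j=\frac{|1-\eta|^2}{t^2}\,\varrho_{p_j}\Bigl(\frac{ty}{1-\eta},\,t^2\frac{1+\eta}{1-\eta}\Bigr)=|y|^2+|\eta|^2-1+t^\kappa R_j .
\]
By \eqref{eq:nf}, $R_j$ converges smoothly on such sets to
\[
R=|1-\eta|^2P\Bigl(\frac y{1-\eta},\frac{\bar y}{1-\bar\eta}\Bigr),
\]
and $\partial_\eta R(y,0)=Q(y)$. The additional maps tend to the identity and change $|y|^2+|\eta|^2$ by $o(\eps_j)$ in $\mathcal C^\infty(\overline\Pi)$. They therefore preserve (a), (b) and $R$.
\end{proof}

Since $M$ is strongly convex near $p$ in suitable coordinates, $\Omega'$ can be chosen biholomorphic to a bounded, smooth, strongly convex domain. We call such an $\Omega'$ a \emph{cap} at $p$.

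\section{A further result and the strictly pseudoconvex case}

Theorems~\ref{thm:rate} and~\ref{thm:smooth} rest on the following description of extremal discs near a hyperplane section.

\begin{theorem}\label{thm:tech}
Let $\Omega_j$ be a perturbation of the ball of size $\eps_j$ with profile $Q$, and let $(a,v)$ be admissible. Assume that on $b\Delta$ the function $Q(a+\lambda v)-\mu\lambda^{-2}$ is a finite linear combination of powers $\lambda^k$, $k\geq-1$. Let $x_j=(a_j,b_j)$ and $u_j=(v_j,d_j)$, where $a_j\to a$, $v_j\to v$ and $b_j,d_j=o(\eps_j)$. Then
\begin{equation}\label{eq:ratio}
\frac{k_{G_j}(a_j,v_j)}{k_{\Omega_j}(x_j,u_j)}=1+\frac{|\mu|^2}{2|v|^2}\,\eps_j^2+o(\eps_j^2).
\end{equation}
If $(h_j,\eta_j)$ is an extremal disc of $\Omega_j$ for $(x_j,u_j)$, then $h_j\to a+\lambda v$ and $\eta_j/\eps_j\to-\bar\mu\lambda^2$ in $L^2(b\Delta)$, hence locally uniformly in $\Delta$.
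\end{theorem}

We first derive the two theorems, and then prove Theorem~\ref{thm:tech} in two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $U\subset W$ and any sequence $q_j\to p$ in $U_-$. Write $q_j=H_{p_j}^{-1}(0,-t_j^2)$, so that $t_j^2$ is comparable to $\delta(q_j)$ and $\eps_j^2$ to $\delta(q_j)^\kappa$. Since $P_{p_j}(z,0)=0$, the equation of $S_{q_j}$ has the form
\[
w-t_j^2=O\bigl((|z|+|w|^{1/2}+t_j)^{\kappa+3}\bigr).
\]
If $W$ is small, this and \eqref{eq:rough} give $z=O(t_j)$ and $w=t_j^2+O(t_j^{\kappa+3})$ on $D_{q_j}$. In particular $D_{q_j}$ shrinks to $p$. By the implicit function theorem, $\Phi_j(D_{q_j})$ is the intersection of $\Phi_j(U_+)$ with a graph $\eta=\beta_j(y)$, where $\beta_j=O(t_j^{\kappa+1})$ on $\{|y|<3\}$. By Lemma~\ref{lem:scale} we may therefore identify $U_+$ with a perturbation $\Omega_j$ of the ball, and $D_{q_j}$ with $G_j\times\{0\}$.

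At a point $x=(y,0)$ of $D_{q_j}$, comparing $\delta$ with $|\varrho_{p_j}|$ gives $\delta(x)/\delta(q_j)=1-|y|^2+o(1)$. So for large $j$ the points in the definition of $e(q_j)$ include all those with $|y|\leq1/2$, and they all satisfy $|y|\leq3/4$. If $p$ is not umbilic, Lemma~\ref{lem:mu} and \eqref{eq:ratio} now give $\liminf e(q_j)/\eps_j^2>0$.

For the upper bounds, complete the square in \eqref{eq:ineq}. On $\Omega_j$ we get
\[
\phi_j(y)\leq m_j:=\bigl(2\max_{|y|\leq2}|Q|^2+\theta_j\bigr)\eps_j^2 .
\]
If $|y_0|\leq3/4$, then $\phi_j(y_0)<-1/3$ for large $j$. By the convexity of $\phi_j$, the map
\[
(y,\eta)\mapsto y_0+\frac{y-y_0}{1+3m_j}
\]
sends $\Omega_j$ into $G_j$. Hence $k_{G_j}(y_0,v)\leq(1+3m_j)\,k_{\Omega_j}((y_0,0),(v,0))$ for all $v$, and $e(q_j)\leq3m_j$. This is always $O(\eps_j^2)$, and it is $o(\eps_j^2)$ if $P=0$.
\end{proof}

If $M$ is in full Chern--Moser normal form and $q=(0,-t^2)$, then $S_q=\{w=t^2\}$. For admissible $(a,v)$, $x=(ta,t^2)$ and $u=(v,0)$, formula \eqref{eq:ratio} reads
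\begin{equation}\label{eq:explicit}
\frac{k_{D_q}(x,u)}{k_{U_+}(x,u)}=
\begin{cases}
1+\frac12|A|^2t^8+o(t^8),&N=2,\\[4pt]
1+\dfrac{|P(a,\bar v)|^2}{2|v|^2}\,t^4+o(t^4),&N\geq3.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $D_j$ be connected submanifolds as in the statement which shrink to $p$, and let $\Omega'$ be a cap at $p$. For large $j$ we have $D_j\subset\Omega'$ and $k_\Omega\leq k_{\Omega'}\leq k_{D_j}$, so $D_j$ is totally geodesic in $\Omega'$.

Every extremal disc of $\Omega'$ which is tangent to $D_j$ at its centre lies in $D_j$. Indeed, a minimizing sequence of discs in $D_j$ has a limit point, which lies in the closed set $D_j$ and is extremal for $\Omega'$, and extremal discs are unique. It follows that, for $x\in D_j$, the homeomorphism in (L1) maps $\{u\in T_xD_j\colon k_{\Omega'}(x,u)<1\}$ onto a closed subset of $D_j$. This subset is open by invariance of domain. Thus $D_j$ is the union of the extremal discs tangent to it at $x$. (For retracts, compare \cite{GZ}.)

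Fix a defining function $\varrho$, and let $o_j$ be a minimum point of $\varrho$ on $D_j$. Then $T_{o_j}D_j=\ker\partial\varrho(o_j)$. Write $o_j=H_{p_j}^{-1}(0,t_j^2)$. In the coordinates $H_{p_j}$, the function $\varrho$ is a uniformly smooth positive multiple of $\varrho_{p_j}$. Since $\varrho_{p_j}=-t_j^2$ and $\partial_z\varrho_{p_j}=0$ at $o_j$, the tangent plane is given by $dw=O(t_j^2)\,dz$. Hence $\Phi_j(o_j)=0$, and the image of the tangent plane is given by $d\eta=O(t_j)\,dy$. By Lemma~\ref{lem:scale} we may identify $\Omega'$ with a perturbation $\Omega_j$ of the ball in such a way that $0\in D_j$ and $T_0D_j=\{\eta=0\}$.

For a unit vector $v\in\C^n$, let $f_{j,v}$ be the extremal disc for $(0,(v,0))$. As $N\geq3$, we have $\mu(0,v)=0$. Apply Theorem~\ref{thm:tech} along arbitrary convergent sequences of unit vectors. It shows that $f_{j,v}(\lambda)=(\lambda v+o(1),o(\eps_j))$, uniformly in $v$ and locally uniformly in $\lambda$. These discs are isometries and they cover $D_j$. Therefore, for each $L>0$,
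\begin{equation}\label{eq:flat}
\eta=o(\eps_j)\ \text{ uniformly on the part of $D_j$ within Kobayashi distance $L$ of $0$.}
\end{equation}

Now let $(a,v)$ be admissible with $a\neq0$, and put $x_j=f_{j,a/|a|}(|a|)=(a_j,b_j)$. Then $a_j\to a$ and $b_j=o(\eps_j)$. By \eqref{eq:flat} and the distance-decreasing property, the $\eta$-components of all discs in $D_j$ centred at $x_j$ are uniformly $o(\eps_j)$ on $\{|\lambda|\leq1/2\}$, and so are their derivatives at $0$. The extremal discs at $x_j$ satisfy $|f'(0)|\geq\mathrm{const}>0$, because $\Omega_j$ contains a fixed Euclidean ball around $(a,0)$. Hence the hyperplane $T_{x_j}D_j$ has slope $o(\eps_j)$, and it contains a vector $u_j=(v,d_j)$ with $d_j=o(\eps_j)$.

The extremal disc $(h_j,\eta_j)$ for $(x_j,u_j)$ lies in $D_j$, so $\eta_j/\eps_j\to0$ on $\{|\lambda|\leq1/2\}$. By Theorem~\ref{thm:tech} this limit is $-\overline{\mu(a,v)}\lambda^2$. Thus $\mu$ vanishes on all admissible pairs, and $p$ is umbilic by Lemma~\ref{lem:mu}.
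\end{proof}

We turn to the proof of Theorem~\ref{thm:tech}. After multiplying $u_j$ by positive numbers tending to $1$, we may assume that $k_{G_j}(a_j,v_j)=1$. Let $g_j$ and $c_j$ be as in Lemma~\ref{lem:conv}, so that $g_j'(0)=v_j$. Put
\[
g(\lambda)=a+\lambda v,\qquad \chi(\lambda)=-\bar\mu\lambda^2 .
\]

\begin{lemma}\label{lem:lower}
If $\sigma\in\R$ and $2|v|^2\sigma<|\mu|^2$, then for large $j$ there is a disc in $\Omega_j$ with centre $x_j$ and derivative $(1+\sigma\eps_j^2)u_j$.
\end{lemma}

\begin{proof}
The real trigonometric polynomial $T=|\chi|^2+2\real(\chi\,Q(g))$ has mean value $-|\mu|^2$. So on $b\Delta$ we can write $T=-|\mu|^2+2|v|^2\real\psi$, where $\psi$ is a holomorphic polynomial with $\psi(0)=0$. Consider
\[
F_j(\lambda)=\Bigl(g_j(\lambda)+\eps_j^2(\sigma-\psi(\lambda))\lambda v_j,\ \ \eps_j\chi(\lambda)+b_j+(1+\sigma\eps_j^2)d_j\lambda\Bigr).
\]
This disc has the required centre and derivative, and $F_j(\overline\Delta)\subset\Pi$ for large $j$. On $b\Delta$ we have $\phi_j(g_j)=0$, and $\partial\phi_j(g_j)\cdot\lambda v_j\to\bar g\cdot\lambda v=|v|^2$ uniformly. By \eqref{eq:taylor},
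\[
\eps_j^{-2}\,r_j\circ F_j\longrightarrow2|v|^2\real(\sigma-\psi)+T=2|v|^2\sigma-|\mu|^2<0
\]
uniformly on $b\Delta$. For large $j$ the function $r_j$ is convex on $\Pi$, so $r_j\circ F_j$ is subharmonic. It is therefore negative on $\overline\Delta$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $(h_j,\eta_j)$ be discs in $\Omega_j$ with centre $x_j$ and derivative $\alpha_ju_j$, where $\alpha_j\geq1-\eps_j^2$. Put $\chi_j=\eta_j/\eps_j$. Then $\|h_j-g\|\to0$ and
\begin{equation}\label{eq:upper}
2|v|^2\,\frac{\alpha_j-1}{\eps_j^2}+\|\chi_j-\chi\|^2\leq|\mu|^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The discs are bounded, so they have radial limits almost everywhere, and these limits satisfy \eqref{eq:ineq}. For large $j$, the strong convexity of $\phi_j$ gives
\[
\phi_j(h_j)\geq2\real\bigl(\partial\phi_j(g_j)\cdot(h_j-g_j)\bigr)+\tfrac12|h_j-g_j|^2\quad\text{on }b\Delta .
\]
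Since $g_j$ is stationary and $h_j(0)=g_j(0)$,
\[
\int c_j\,\partial\phi_j(g_j)\cdot(h_j-g_j)=\int\tilde g_j\cdot\frac{h_j-g_j}\lambda=(\alpha_j-1)\,\tilde g_j(0)\cdot v_j=\alpha_j-1 .
\]
Multiplying \eqref{eq:ineq} by $c_j/\eps_j^2$ and taking mean values, we obtain
\begin{equation}\label{eq:mean}
2\,\frac{\alpha_j-1}{\eps_j^2}+\int c_j\left(\frac{|h_j-g_j|^2}{2\eps_j^2}+(1-\theta_j)|\chi_j|^2+2\real\bigl(\chi_jQ(h_j)\bigr)\right)\leq\theta_j\int c_j .
\end{equation}
The first term is at least $-2$, the function $Q$ is bounded, and $c_j\to|v|^{-2}$ uniformly. Hence $\|\chi_j\|=O(1)$, $\|h_j-g_j\|=O(\eps_j)$ and $\alpha_j=1+O(\eps_j^2)$. In particular $h_j\to g$ and $Q(h_j)\to Q(g)$ in $L^2$. So \eqref{eq:mean} implies
\[
2|v|^2\,\frac{\alpha_j-1}{\eps_j^2}+\|\chi_j\|^2+2\real\int\chi_jQ(g)\leq o(1).
\]
The Taylor coefficients $\chi_j(0)=b_j/\eps_j$ and $\chi_j'(0)=\alpha_jd_j/\eps_j$ tend to $0$. The assumption on $Q(g)$ therefore gives
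\[
\int\chi_jQ(g)=\mu\int\chi_j\lambda^{-2}+o(1)=-\int\chi_j\bar\chi+o(1).
\]
Completing the square yields \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Put $\alpha_j^*=1/k_{\Omega_j}(x_j,u_j)$. Lemma~\ref{lem:lower} gives
\[
\liminf\,(\alpha_j^*-1)/\eps_j^2\geq|\mu|^2/(2|v|^2).
\]
Lemma~\ref{lem:upper}, applied to discs with $\alpha_j\geq\alpha_j^*-\eps_j^3$, gives the reverse inequality for the upper limit. This proves \eqref{eq:ratio}. For extremal discs we have $\alpha_j=\alpha_j^*$, so the first term in \eqref{eq:upper} tends to $|\mu|^2$. Hence $\|\chi_j-\chi\|\to0$.
\end{proof}

\section{Proof of the main theorem}

It remains to exclude Levi degenerate points. We write $\varrho_0=|z|^2-\real w$.

\begin{lemma}\label{lem:ext}
Let $M$ be a connected real-analytic hypersurface without complex curves. Assume that $M$ is spherical near a point at which $\{\varrho<0\}$ is strictly pseudoconvex. Then for each $p\in M$ there is a finite holomorphic germ $F\colon(\C^N,p)\to(\C^N,0)$ such that $\varrho_0\circ F$ is a positive multiple of $\varrho$.
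\end{lemma}

\begin{proof}
By Shafikov's theorem, a local equivalence with $b\B$ continues along a path ending at $p$. At a point $p'$ of the path, compose the continuation with a Cayley transform. This gives a germ $F=(F',F_N)$ with $F(p')=0$ and $\real F_N=|F'|^2$ on $M$. Its Jacobian does not vanish identically, so $F_N\not\equiv0$.

For $\real c<0$, the functions $1/(F_N-c)$ are CR on a fixed neighbourhood of $p'$ in $M$. By Tr\'epreau's theorem they all extend to one connected one-sided neighbourhood of $p'$, on which $F_N$ must then omit these values $c$. So $\real F_N\geq0$ there, and the Hopf lemma gives $d\,\real F_N(p')\neq0$. Hence $\varrho_0\circ F$ is a nonvanishing multiple of $\varrho$ near $p'$.

A Cayley transform multiplies the defining function of the ball by a positive factor. The sign of the multiple is therefore constant along the path, and it is positive at the initial point. Finally, $F^{-1}(0)$ is an analytic set contained in $M$. It is thus discrete, and $F$ is finite.
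\end{proof}

\begin{lemma}\label{lem:fold}
If the germ $F$ of Lemma~\ref{lem:ext} is not biholomorphic, then there are points $p_1\in M$ arbitrarily close to $p$ with the following property. In suitable holomorphic coordinates $(z_1,z',w)\in\C\times\C^{N-2}\times\C$ centred at $p_1$, the set $\{\varrho<0\}$ is given by
\begin{equation}\label{eq:fold}
\real w>|\xi|^2+|z'|^2,\qquad \xi=z_1^m+\gamma(z',w),
\end{equation}
where $m\geq2$ and $\gamma$ is holomorphic with $\gamma(0)=0$ and $d\gamma(0)=0$.
\end{lemma}

\begin{proof}
We may take $\varrho=\varrho_0\circ F$. Choose a representative $F\colon W\to W'$ which is a proper map of degree $d\geq2$ onto a small ball, with $F^{-1}(0)=\{p\}$. Let $\Sigma$ be its critical hypersurface.

We claim that $\Sigma$ meets $W_+$. Otherwise $W_+$ is an unbranched covering of the convex set $W'\cap\{\varrho_0<0\}$. It then has $d$ components, each with $p$ in its closure. This is impossible, since $p$ is a smooth boundary point of $W_+$. The same argument applies to arbitrarily small $W$, so some irreducible component $\Sigma_0$ of $\Sigma$ contains $p$ and meets $W_+$.

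Removing a nowhere dense analytic subset from $\Sigma_0$ leaves a connected manifold $\Sigma_0^*$ along which $F$ has the generic form of a branched covering. That is, near each point of $\Sigma_0^*$ there are coordinates in source and target in which $\Sigma_0=\{\zeta_1=0\}$ and $F=(\zeta_1^m,\zeta_2,\dots,\zeta_N)$, with $m\geq2$.

The function $\varrho$ is plurisubharmonic and $\varrho(p)=0$. By the maximum principle on $\Sigma_0$, the nonempty open set $\Sigma_0^*\cap W_+$ is not all of $\Sigma_0^*$. Choose a coordinate ball in this set whose boundary contains a point $p_1\in\Sigma_0^*$ with $\varrho(p_1)=0$. By the Hopf lemma, $d(\varrho|_{\Sigma_0})(p_1)\neq0$. So $F$ maps the germ of $\Sigma_0$ at $p_1$ biholomorphically onto a smooth complex hypersurface $B$ which is transversal to $\{\varrho_0=0\}$.

Compose $F$ with a Heisenberg translation and a unitary map in $z$, so that $F(p_1)=0$ and $T_0B=\{z_1+b_1w=0\}$ for some $b_1\in\C$. Then compose with
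\[
(z,w)\mapsto\frac{(z+bw,\,w)}{1+2\langle z,b\rangle+|b|^2w},\qquad b=(b_1,0,\dots,0).
\]
These maps preserve $\varrho_0$ up to a positive factor. Now $T_0B=\{z_1=0\}$, so $B=\{z_1=\gamma(z',w)\}$ with $\gamma$ as in the statement. The function $(z_1-\gamma)\circ F$ is $\zeta_1^m$ times a unit, so it is the $m$-th power of a defining function of $\Sigma_0$. This defining function, together with $z'\circ F$ and $w\circ F$, gives the required coordinates at $p_1$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $p_1\in M\cap V$ is as in Lemma~\ref{lem:fold}, then there are points $q\in V_-$ arbitrarily close to $p_1$ for which $D_q$ is not totally geodesic in $U_+$.
\end{lemma}

\begin{proof}
For small $t>0$ let $x=(0,0,t^2)$ and $u=(1,0,0)$. Note that $\xi(x)=O(t^4)$. The disc $\lambda\mapsto x+\alpha\lambda u$ lies in $U_+$ when $\alpha^m=t-|\xi(x)|$. Hence
\begin{equation}\label{eq:amb}
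k_{U_+}(x,u)^{-m}\geq t+O(t^4).
\end{equation}

Choose $q=(q_1,0,\omega)$ with $\bar\omega=2t\,\xi(x)-t^2$ and $q_1^m=t-\gamma(0,\omega)$. Then $\xi(q)=t$ and $q\in V_-$. In our chart $S_q=\{w+\bar\omega=2t\xi\}$. This hypersurface contains $x$, and it is tangent to $u$ at $x$ because $m\geq2$. By \eqref{eq:fold}, the part $D$ of $D_q$ lying in the chart is given on $S_q$ by
\[
|\xi-t|^2+|z'|^2<t^2-\real\omega=2t^2+O(t^5).
\]
On $D$ we thus have $\xi,z'=O(t)$, $w=O(t^2)$ and $\gamma=O(t^2)$. So $D$ is relatively compact in the chart, and it is a union of components of $D_q$. Also $|z_1^m-t|<r$ on $D$, for a number $r=\sqrt2\,t+O(t^2)$. The function
\[
\vartheta=\frac{r\,z_1^m}{r^2-t^2+t\,z_1^m}
\]
therefore maps $D$ into $\Delta$.

If $f$ is a disc in $D_q$ with $f(0)=x$ and $f'(0)=\alpha u$, $\alpha>0$, then
\[
\vartheta\circ f=\frac{r\alpha^m}{r^2-t^2}\,\lambda^m+O(\lambda^{m+1}).
\]
The Schwarz lemma gives $\alpha^m\leq(r^2-t^2)/r$. Hence
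\[
k_{D_q}(x,u)^{-m}\leq t/\sqrt2+O(t^2).
\]
Comparing with \eqref{eq:amb}, we find $k_{D_q}(x,u)>k_{U_+}(x,u)$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). We may shrink $V$ so that $M\cap V$ is connected. Let $p'\in M\cap V$ be a point at which $U_+$ is strictly pseudoconvex, and let $U'\subset U$ be a small neighbourhood of $p'$. For $q\in V_-$ near $p'$, the set $S_q\cap U'_+$ is relatively compact in $U'$, as we saw in the proof of Theorem~\ref{thm:rate}. It is thus a union of components of $D_q$. Since $k_{U_+}\leq k_{U'_+}\leq k_{D_q}$ on its tangent bundle, it is totally geodesic in $U'_+$. By Theorem~\ref{thm:rate}, $p'$ is umbilic.

The points $p'$ form a nonempty open subset of $M\cap V$, on which $M$ is therefore spherical. So Lemma~\ref{lem:ext} applies to $M\cap V$ and gives a germ $F$ at $p$. By Lemmas~\ref{lem:fold} and~\ref{lem:gap}, $F$ is biholomorphic. This is (ii).

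Conversely, assume (ii), and take coordinates on a neighbourhood $U$ of $p$ in which $U_+=\B\cap U$. For $q\in U_-$ near $p$, the set $D_q$ is a full hyperplane section of $\B$. It is a holomorphic retract of $\B$, hence of $U_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
The compact real-analytic set $b\Omega$ contains no complex curve \cite{DF}. Condition (i) implies condition (i) of Theorem~\ref{thm:main} at each boundary point, since $k_\Omega\leq k_{\Omega\cap U}\leq k_{D_q}$. The set of points at which $\Omega$ is strictly pseudoconvex is open and nonempty, and Theorem~\ref{thm:main} shows that it is closed. So $b\Omega$ is strictly pseudoconvex and spherical everywhere.

We now use the theorems of Nemirovski and Shafikov \cite[Theorems A and A.2]{NS}, which extend the simply connected case of Chern and Ji \cite{CJ}. A bounded strictly pseudoconvex domain with real-analytic boundary is covered by $\B$ if and only if its boundary is spherical. In that case every local equivalence $\Phi$ of the boundary with $b\B$ extends to a biholomorphism of the universal covering onto $\B$.

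The first statement gives (ii). If (ii) holds, the second gives $k_\Omega=\Phi^*k_\B$ near a given boundary point, because coverings preserve the Kobayashi metric. As $\Phi(D_q)$ is a hyperplane section of $\B$, (i) follows.
\end{proof}

\begin{remark}
For $N=2$, the hypothesis of \cite{BDL1} is that each $D_q$, $q\in V_-$, is the image of one extremal disc. This too implies (ii) in Theorem~\ref{thm:main}. Near a strictly pseudoconvex point such a disc is extremal for a cap, hence totally geodesic in it by (L1). So the proof goes through up to Lemma~\ref{lem:fold}. In the coordinates \eqref{eq:fold}, take $q$ with $\xi(q)=t$ and $w(q)=t^2/2$. In the chart, $D_q$ is then an unbranched $m$-sheeted covering of the disc $\{|\xi-t|^2<t^2/2\}$. So $D_q$ is disconnected, which contradicts the hypothesis.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[The domain $\Omega=\{|z|^2+|w|^4<1\}\subset\C^2$]
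Let $q=(\alpha,\beta)$ with $\alpha>1$ and $\beta>0$; such points accumulate at $(1,0)$. The Segre variety $\{\alpha z+\beta^2w^2=1\}$ passes through $x=(1/\alpha,0)$ with tangent vector $u=(0,1)$. Put $L=\alpha^2+\beta^4$. In the coordinate $w$, the set $D_q=S_q\cap\Omega$ is $\{|w^2-c|<r\}$, where $c=\beta^2/L$ and $r=\alpha\sqrt{L-1}/L$. As in Lemma~\ref{lem:gap}, the Schwarz lemma and the disc $\{z=1/\alpha\}\cap\Omega$ give
\[
k_{D_q}(x,u)^{-2}\leq\frac{r^2-c^2}r=\frac{\alpha^2-1}{\alpha\sqrt{L-1}}<\frac{\sqrt{\alpha^2-1}}\alpha\leq k_\Omega(x,u)^{-2}.
\]
In a bounded convex domain an extremal disc is extremal at each of its points, by Lempert's theorem. So $D_q$ is not an extremal disc.
\end{example}

\begin{example}[Complex curves must be excluded]
On $U=\{|z|<1,\ |w|<1\}\subset\C^n\times\C$, let
\[
\varrho=-|w|^2\log(1-|z|^2)-\real w .
\]
The zero set $M$ is a real-analytic hypersurface. It contains $\{w=0\}$, so it is Levi degenerate at $0$. The map $\Psi(z,w)=(z,e^{-1/(2w)})$ is locally biholomorphic on $U\cap\{w\neq0\}$, and $U_+=\Psi^{-1}(\B)$. Thus $M$ is strictly pseudoconvex and spherical where $w\neq0$.

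Let $q=(\zeta,\omega)\in U_-$ be close to $0$. Then $\omega\neq0$, and $S_q$ is the graph
\[
w=\frac{-\bar\omega}{1+2\bar\omega\log(1-\langle z,\zeta\rangle)},\qquad |z|<1 .
\]
On this graph $e^{-1/(2w)}=e^{1/(2\bar\omega)}(1-\langle z,\zeta\rangle)$. So $\Psi$ maps $D_q$ biholomorphically onto a hyperplane section of $\B$. It follows that $k_{U_+}\geq\Psi^*k_\B=k_{D_q}$ on $TD_q$. At $p=0$, condition (i) of Theorem~\ref{thm:main} therefore holds, while (ii) fails.
\end{example}

\begin{example}[Unions of extremal discs are not enough]
Let $N\geq3$ and $\Omega=\{|z_n|<1,\ \varrho<0\}$, where
\[
\varrho=\varphi(z)-\real w,\qquad \varphi(z)=|z_1|^2+\dots+|z_{n-1}|^2-\log(1-|z_n|^2).
\]
Translations in $z_1,\dots,z_{n-1}$ and M\"obius maps in $z_n$ change $\varphi$ by a pluriharmonic function. They thus lift to automorphisms preserving $\varrho$. Together with the imaginary translations in $w$, these move any point to a point $(0,s)$ with $s$ real. The hypersurface $M=\{\varrho=0\}$ is therefore homogeneous. At $0$, its polynomial $P$ is the harmonic component of $\frac12|z_n|^4$. This is nonzero since $n\geq2$, so $M$ has no umbilic point.

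For $q=(0,-s)$ with $s>0$, the set $D_q=\{w=s,\ \varphi(z)<s\}$ is the union of the discs $\lambda\mapsto(\lambda v,s)$ with $\varphi(v)=s$. These discs are extremal. Indeed, let $(h,\ell)$ be a disc in $\Omega$, holomorphic near $\overline\Delta$, with centre $(0,s)$ and $h'(0)=\alpha v$, $\alpha>0$. The function $\varphi$ is convex and $\partial\varphi(\lambda v)=\bar\lambda\,\partial\varphi(v)$ on $b\Delta$, so
\[
s=\int\real\ell>\int\varphi(h)\geq s+2(\alpha-1)\,\partial\varphi(v)\cdot v .
\]
Since $\partial\varphi(v)\cdot v>0$, we get $\alpha<1$. By homogeneity, every $D_q$ with $\varrho(q)>0$ is a union of extremal discs.

Finally, let $f$ be an extremal disc of a cap at $0$, with image close to $0$. At a minimum point of $\varrho\circ f$ it is tangent to $\ker\partial\varrho$. It is thus tangent to an image of one of the discs above under an automorphism, at the centre of that image. This second disc is also small, so it lies in the cap and is extremal there. By (L1) the two discs have the same image. Hence every small extremal disc lies in a Segre variety.
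\end{example}

\end{document}
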